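# Pontryagin duality for algebraic quantum groupoids without a measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timmermann's duality theorem for regular multiplier Hopf algebroids requires a faithful, counital, quasi-invariant functional on the base algebra. We prove duality and biduality with no functional on the base, no antipode and no finiteness assumption, and we allow an invertible bimodule of integrals in place of a single integral. For such a bimodule, faithful and full, we give a necessary and sufficient condition for the dual to exist. A single modular integral produces antipodes on both the algebroid and its dual. The theory covers both Timmermann's measured case and the Frobenius case of Böhm and Szlachányi, as well as examples outside both.

## 1. Introduction

### Known results

Van Daele [VD] proved Pontryagin duality for regular multiplier Hopf algebras with integrals. The strongest algebraic extensions to quantum groupoids that I know are the following.

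* **Measured case.** Timmermann ([T1], published in revised form as [T2, T3]) proved duality and biduality for *measured* regular multiplier Hopf algebroids. He assumes an antipode, full and faithful left and right integrals, and a *base weight*. The base weight is a faithful scalar functional on the base that is quasi-invariant and compatible with the antipode and both counits. It need not exist [T2], and the dual is constructed from it.
* **Finite case.** Under finite projectivity over the base, the dual is a bialgebroid [KS] and inherits the Hopf property [Sch]; see also [CGK, Ch]. Böhm and Szlachányi [BS] obtain an antipode on the dual when there is a non-degenerate integral. Both [T1] and [T3] ask how this theory relates to the measured one.
* **Weak case.** Van Daele and Wang [VW] allow families of integrals, but only for weak multiplier Hopf algebras, whose bases are separable.

### What is new

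* Theorem A gives duality and biduality without a base weight, an antipode, a single faithful integral or finiteness. It also characterises when the dual exists.
* Theorem B shows that one modular integral gives antipodes on both sides. So the duality stays within regular multiplier Hopf algebroids, again without a base weight.
* Theorem C is a converse. Over a base with local units, a duality of this kind between regular multiplier Hopf algebroids forces the hypotheses of Theorem A.

Section 8 shows that the measured and Frobenius cases satisfy the hypothesis of Theorem B. Section 9 shows that the extensions are strict.

As in [T3], I use locally projective modules, where [T1] uses flat ones. I do not treat involutions or re-derive [VW]. As in [BS], the antipode determined by an integral may differ from one given in advance.

Several ideas are borrowed. The dual integral follows [VD], and realising a dual as operators follows [KS]. The action $\bullet$ below is the standard action on Hom-spaces over a left Hopf algebroid [CGK]. The use of two products on one space comes from [Sz]. Invertible modules of integrals occur in finite dimensions in [Ve].

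## 2. Definitions and results

Algebras are complex and need not be unital. Products of subspaces mean linear spans.

Let $R$ be a *firm* algebra, that is, $R\otimes_RR\cong R$ by multiplication. An $R$-module $M$ is *locally projective* if, for each finite subset, there are finitely many module maps $u_i:M\to R$ and $e_i:R\to M$ with $\sum e_iu_i=\mathrm{id}$ on that subset.

### Quantum groupoids

A **quantum groupoid** over $R$ is a left multiplier bialgebroid [TV] with the following properties.

**(Q1)** $A$ is a non-degenerate idempotent algebra. The maps $s,t:R\to M(A)$ are an injective homomorphism and an injective anti-homomorphism with commuting ranges. $A$ is locally projective under left and under right multiplication by each of $s(R)$ and $t(R)$.

We use three quotients of $A\otimes A$:

* $A\diamond A$, in which $t(r)a\otimes b=a\otimes s(r)b$;
* $A\otimes_tA$, in which $at(r)\otimes b=a\otimes t(r)b$;
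* $A\otimes^sA$, in which $s(r)c\otimes a=c\otimes as(r)$.

**(Q2)** $\Delta:A\to\operatorname{End}(A\diamond A)$ is a homomorphism. There are elements $T(a\otimes b)=a_1\otimes a_2b$ and $T'(c\otimes a)=a_1c\otimes a_2$ of $A\diamond A$ with
$$\Delta(a)(c\otimes b)=T(a\otimes b)(c\otimes1)=T'(c\otimes a)(1\otimes b).$$
Multiplying $a$ on either side by $s(r)t(r')$ multiplies $\Delta(a)$ on that side by $s(r)\otimes t(r')$. The two ways of forming $a_1c\otimes a_2\otimes a_3b$ agree.

**(Q3)** $T:A\otimes_tA\to A\diamond A$ and $T':A\otimes^sA\to A\diamond A$ are bijective.

**(Q4)** There is a surjective counit $\varepsilon:A\to R$. It satisfies $\varepsilon(s(r)t(r')a)=r\varepsilon(a)r'$ and
$$s(\varepsilon a_1)a_2b=ab=t(\varepsilon a_2)a_1b,\qquad \varepsilon(ab)=\varepsilon(a\,s(\varepsilon b))=\varepsilon(a\,t(\varepsilon b)).$$

Write $c_+\otimes c_-b=T^{-1}(c\otimes b)$. The algebra $A$ acts on $R$ by $a\triangleright r=\varepsilon(as(r))=\varepsilon(at(r))$, and $\varepsilon(ab)=a\triangleright\varepsilon(b)$.

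We say that $A$ **admits an antipode** if it extends to a regular multiplier Hopf algebroid. This requires an anti-isomorphism $\tau:t(R)\to s(R)$ and a right comultiplication $\Delta'(b)=b^1\otimes b^2$. The latter acts from the right on the quotient $A\diamond'A$ in which $ax\otimes b=a\otimes b\tau(x)$. It must satisfy the mirror images of (Q2)–(Q4) and
$$\begin{aligned}(b^1)_1a\otimes(b^1)_2\otimes cb^2&=b_1a\otimes(b_2)^1\otimes c(b_2)^2,\\ a(b_1)^1\otimes(b_1)^2\otimes b_2c&=ab^1\otimes(b^2)_1\otimes(b^2)_2c.\end{aligned}\tag{1}$$
By [TV] (see [T3, §2.1]), there is then an anti-automorphism $S$ of $A$, the antipode, with
$$St=s,\quad S|_{s(R)}=\tau^{-1},\quad S(a_1)a_2b=t(\varepsilon Sa)b,\quad ab^1S(b^2)=a\,s(\varepsilon b).\tag{2}$$

### Integrals

Let $A^*$ be the space of linear maps $\omega:A\to R$ with $\omega(t(r)a)=\omega(a)r$. For such $\omega$, the slice $\omega\odot\mathrm{id}:A\diamond A\to A$ is $p\otimes q\mapsto s(\omega p)q$. Put
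$$(c\rightharpoonup\omega)(b)=\omega(bc),\qquad(c\bullet\omega)(b)=c_+\triangleright\omega(c_-b),\qquad\lambda_\omega(a)b=s(\omega a_1)a_2b.\tag{3}$$
For a Hopf algebra, $c\bullet\omega=\omega(S(c)\,\cdot\,)$.

An **integral** is a $\psi\in A^*$ with $\lambda_\psi(a)=t(\psi a)$. These are the partial right integrals of [T2]. The definition gives $\psi(at(r))=r\psi(a)$. Integrals form an $R$-bimodule under $(r\psi r')(a)=\psi(s(r')as(r))$.

A set $I$ of integrals is **faithful** if $I(Aa)\ne0$ and $I(aA)\ne0$ for every $a\neq0$. It is **full** if $I(A)=R$.

A bimodule $I$ is **invertible** if there is a bimodule $I'$ with surjective bimodule maps $I\otimes_RI'\to R$ and $I'\otimes_RI\to R$, written as products, such that
$$(\psi f)\psi'=\psi(f\psi'),\qquad(f\psi)f'=f(\psi f'),$$
and $I,I'$ are locally projective on both sides.

For a faithful set $I$, put
$$\hat A=A\rightharpoonup I,\qquad[c,\psi]=c\rightharpoonup\psi,\qquad\xi\zeta=\xi\circ\lambda_\zeta,\qquad\theta(c)([b,\psi])=(c\bullet\psi)(b).$$
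If $I$ is a bimodule, also put
$$\hat s(r)\xi=r\,\xi(\cdot),\quad\hat t(r)\xi=t(r)\rightharpoonup\xi,\quad\xi\hat s(r)=\xi(s(r)\,\cdot\,),\quad\xi\hat t(r)=s(r)\rightharpoonup\xi.\tag{4}$$
Section 3 shows that all this is well defined.

Elements of $\hat A\diamond\hat A$ define bilinear maps $A\times A\to R$ by $(\xi\otimes\zeta)(a,b)=\xi(a\,t(\zeta b))$. A comultiplication on $\hat A$ is **transposed** (to the product of $A$) if
$$\hat T(\xi\otimes\zeta)(a,b)=\xi(a\lambda_\zeta(b)),\qquad\hat T'(\zeta\otimes\xi)(a,b)=\xi(\lambda_\zeta(a)b).\tag{5}$$

### Results

**Theorem A.** *Let $I$ be a faithful, full, invertible bimodule of integrals on a quantum groupoid $A$. The following are equivalent:*

1. *$A\bullet\hat A=\hat A$.*
2. *$(\hat A,\hat s,\hat t)$ is a quantum groupoid with a transposed comultiplication.*
3. *The maps $(a,b)\mapsto\xi(\lambda_\zeta(a)b)$ and the maps $(a,b)\mapsto\xi(a\,t(\zeta b))$, for $\xi,\zeta\in\hat A$, span the same space.*

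*In this case call $I$ a **Haar module**. The transposed comultiplication is then unique, and $\hat A$ has a Haar module $\hat I\cong I'$. The map $\theta$ is an isomorphism of quantum groupoids from $A$ onto the dual of $(\hat A,\hat I)$, and it identifies $I$ with the bidual Haar module.*

Call a single integral $\psi$ **modular** if it is faithful and surjective and $A\bullet\psi=A\rightharpoonup\psi$.

**Theorem B.** *Let $\psi$ be a modular integral on a quantum groupoid $A$. Then $R\psi$ is a Haar module, and $\hat\psi([c,\psi])=\varepsilon(c)$ is a modular integral on $\hat A$. Both $A$ and $\hat A$ are regular multiplier Hopf algebroids, with antipodes determined by*
$$S_\psi(c)\bullet\psi=c\rightharpoonup\psi,\qquad S_{\hat\psi}(c\rightharpoonup\psi)=c\bullet\psi.$$
*The biduality map $\theta$ preserves the integrals and the resulting right comultiplications and antipodes.*

**Theorem C.** *Suppose that $R$ has local units and that $I=RI$ is a faithful bimodule of integrals on a quantum groupoid $A$. Suppose that $\hat A$ is a quantum groupoid with transposed comultiplication, and that $A$ and $\hat A$ admit antipodes. If $\theta(A)=\hat A\rightharpoonup I'$ for some bimodule $I'=RI'$ of integrals on $\hat A$, then $I$ is a Haar module.*

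## 3. Preliminaries

By (Q1), $s(R)A=t(R)A=A$. Since $s$ and $t$ are injective, $R$ is non-degenerate.

**Lemma 3.1.** *Let $M$ be a right and $N$ a left $R$-module, both locally projective. The following statements and their mirror images hold.*

*(a) $M\otimes_RR\cong M$, and $mR=0$ implies $m=0$.*

*(b) If $X\subseteq\operatorname{Hom}_R(N,R)$ separates the points of $N$, then the slices $\mathrm{id}\otimes x$, $x\in X$, separate the points of $M\otimes_RN$.*

*(c) If $N$ is locally projective for a second, commuting action of $R$, then so is $M\otimes_RN$.*

*Proof.* Choose $u_i,e_i$ for the finitely many elements of $M$ involved.

(a) Multiplication is onto because $R=R^2$. If $w$ is in its kernel, then each $(u_i\otimes\mathrm{id})w$ vanishes by firmness, so $w=\sum(e_iu_i\otimes\mathrm{id})w=0$. If $mR=0$, then $u_i(m)R=0$, so each $u_i(m)=0$ and $m=0$.

(b) If all the slices kill $w$, then $X$ kills each $(u_i\otimes\mathrm{id})w\in R\otimes_RN\cong N$. So these vanish, and $w=0$.

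(c) On a finite subset, the identity of $M\otimes_RN$ factors through $(R\otimes_RN)^n\cong N^n$. ∎

By (b), an identity in $A\diamond A$ or $A\diamond A\diamond A$ can be checked after multiplying an outer leg on the right by arbitrary elements of $A$. Hence $a_1\otimes a_2y\otimes a_3z$ is also independent of bracketing.

Applying the counit laws to $as(r)$ and $at(r)$ gives
$$s(a_1\triangleright r)a_2b=as(r)b,\qquad t(a_2\triangleright r)a_1b=at(r)b.\tag{6}$$
Thus $A\triangleright r=0$ implies $r=0$. So $\triangleright$ extends to $M(A)$ by $m\triangleright\varepsilon(a)=\varepsilon(ma)$. Checking on elements $c\otimes b=T(a\otimes b')$, we also get
$$c_+c_-b=s(\varepsilon c)b,\qquad c_+t(\varepsilon(c_-b))=t(\varepsilon b)c.\tag{7}$$

The map $\beta_\omega(c\otimes b)=(c\bullet\omega)(b)$ is defined on $A\diamond A$. It is characterised by $\beta_\omega(T(a\otimes b))=a\triangleright\omega(b)$. It follows that $c\bullet\omega\in A^*$ and
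$$((s(r)t(r')c)\bullet\omega)(b)=r\,(c\bullet\omega)(s(r')b).\tag{8}$$
It also follows that $\beta_\omega(\Delta(a)w)=a\triangleright\beta_\omega(w)$. Taking $w=d\otimes b$ and using surjectivity of $T$ gives $(cd)\bullet\omega=c\bullet(d\bullet\omega)$. The actions $\bullet$ and $\rightharpoonup$ commute, because $T$ commutes with right multiplication on the second leg.

**Lemma 3.2.** *For $\omega\in A^*$ and $b,c,e\in A$,*
$$c_+t(\omega(c_-b))\,e=t((c_2\bullet\omega)(b))\,c_1e,\tag{9}$$
$$\lambda_{c\bullet\omega}(b)e=c_+\lambda_\omega(c_-b)e.\tag{10}$$

*Proof.* All four expressions are linear functions of $c\otimes b\in A\diamond A$. So we may take $c\otimes b=a_1\otimes a_2d$. By coassociativity and (6), the right side of (9) becomes
$$t(\beta_\omega(a_2\otimes a_3d))a_1e=t(a_2\triangleright\omega d)a_1e=a\,t(\omega d)e.$$
The left side of (10) becomes
$$s(\beta_\omega(a_1\otimes a_2d_1))a_3d_2e=s(a_1\triangleright\omega d_1)a_2d_2e=a\lambda_\omega(d)e.\qquad∎$$

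For $\xi=c\rightharpoonup\omega$, we have $\lambda_\xi(a)=(\omega\odot\mathrm{id})T'(c\otimes a)\in A$. The operator $\lambda_\xi$ commutes with left and right multiplication by $t(R)$. The counit law and coassociativity give
$$\varepsilon\lambda_\xi=\xi,\qquad T(\lambda_\xi(a)\otimes b)=\lambda_\xi(a_1)\otimes a_2b,\qquad\lambda_{\omega'}\lambda_\xi=\lambda_{\omega'\circ\lambda_\xi}\quad(\omega'\in A^*).\tag{11}$$

### The dual algebra

Let $I$ be a faithful set of integrals and let $\psi\in I$. Since $\Delta(a)(c\otimes b)=T(ac_+\otimes c_-b)$, invariance gives
$$\lambda_{[c,\psi]}(a)\,b=t(\psi(ac_+))\,c_-b.\tag{12}$$
Applying $\omega\in A^*$ yields
$$\omega(\lambda_{[c,\psi]}(a)b)=\psi\big(a\,c_+t(\omega(c_-b))\big).\tag{13}$$
So $\hat A$ is closed under the product. By (11) it is associative, and $\lambda$ is a faithful representation. Since $\hat A$ separates the points of $A$, the equation $\hat A\zeta=0$ forces $\zeta=0$.

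By (13) and faithfulness, there is a unique left action $\rho$ of $\hat A$ on $A$ with
$$\zeta[c,\psi]=[\rho_\zeta c,\psi]\quad\text{for all }\psi\in I.$$
For $\omega\in I\cup\hat A$ it is given by $\rho_{b\rightharpoonup\omega}(c)=c_+t(\omega(c_-b))$.

Put $\langle c,\zeta\rangle=\varepsilon(\rho_\zeta c)$. The definitions and Lemma 3.2 give
$$\langle c,b\rightharpoonup\omega\rangle=(c\bullet\omega)(b),\qquad\rho_\zeta(c)e=t(\langle c_2,\zeta\rangle)c_1e,\qquad\lambda_{c\bullet\psi}(b)=\rho_{[b,\psi]}(c).\tag{14}$$
In particular $\theta(c)=\langle c,\cdot\,\rangle$ is well defined.

*The map $\theta$ is injective.* If $\theta(c)=0$, then $c\bullet I=0$, so $\rho_{\hat A}(c)=0$ by (14). Thus $\hat A[c,\psi]=0$ for all $\psi\in I$, and $c=0$.

Suppose that $I$ is full. Surjectivity of $T'$ gives $\lambda_{\hat A}(A)=s(R)A=A$, and surjectivity of $T^{-1}$ gives $\rho_{\hat A}(A)=At(R)=A$. Hence $\hat A$ is non-degenerate and idempotent. If $\langle A,\zeta\rangle=0$, then $\zeta\hat A=0$ by (14), so $\zeta=0$. Thus the pairing is non-degenerate.

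Suppose that $I$ is a bimodule. Then (4) reads
$$\hat s(r)\hat t(r')[c,\psi]=[t(r')ct(r),\psi],\qquad[c,\psi]\hat s(r)\hat t(r')=[s(r')c,\psi r].\tag{15}$$
By (Q2), under $\lambda$ the symbols $\hat s(r)$ and $\hat t(r)$ act as the operators $a\mapsto s(r)a$ and $a\mapsto as(r)$. So $\hat s$ is a homomorphism and $\hat t$ an anti-homomorphism into the multipliers of $\hat A$, and their ranges commute. If $I$ is full, both are injective, because $\lambda_{\hat A}(A)=A$.

## 4. Theorem A: existence of the dual

Let $I$ be faithful, full and invertible, with inverse $I'$.

**Step 1. The map $A\otimes_RI\to\hat A$, $c\otimes\psi\mapsto[c,\psi]$, is bijective.** Here $R$ acts on $A$ by right multiplication through $s$.

Suppose that $\sum[c_i,\psi_i]=0$. For $f\in I'$ and $\psi\in I$,
$$\Big[\sum c_is(\psi_if),\psi\Big]=\sum[c_i,\psi_i(f\psi)]=\sum[c_i,\psi_i]\hat s(f\psi)=0.$$
Faithfulness gives $\sum c_is(\psi_if)=0$. Now $I'$ separates $I$, because $\psi I'=0$ implies $\psi R=0$. So Lemma 3.1(b) gives $\sum c_i\otimes\psi_i=0$.

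By (15) and Lemma 3.1(c), $\hat A$ now satisfies (Q1). We may also define
$$K_f[c,\psi]=c\,s(\psi f),\qquad\hat\psi_f=\varepsilon K_f,\qquad\hat\varepsilon[c,\psi]=\psi(c).$$
Since $\rho_\zeta$ commutes with right multiplication by $s(R)$,
$$K_f(a\rightharpoonup\xi)=aK_f\xi,\qquad K_f(\zeta\xi)=\rho_\zeta K_f\xi,\qquad\textstyle\sum_fK_f\hat A=A.\tag{16}$$

**Step 2. Condition 2 implies 3, and 3 implies 1.** The first implication is surjectivity of $\hat T'$.

For the second, view the two families in condition 3 as maps $A\to\hat A$:
$$b\mapsto(b\rightharpoonup\xi)\zeta,\qquad b\mapsto\hat t(\zeta b)\xi.$$
Compose them with all the $\hat\psi_f$. By (14) and (16), the first family gives the elements $K_f(\zeta)\bullet\xi$, which span $A\bullet\hat A$. The second gives the elements $\hat s(\hat\psi_f\xi)\zeta$, which span $\hat A$.

For the rest of this section assume condition 1. We prove condition 2.

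**Step 3. Tensor powers as operators.** Define $\iota_n:\hat A^{\diamond n}\to\operatorname{Hom}(A^{\otimes n},A)$ by
$$\iota_n(\xi\otimes\cdots\otimes\zeta)(a,\dots,b)=\lambda_\xi(a)\cdots\lambda_\zeta(b).$$
Fixing the last argument $b$ in $\varepsilon\iota_n(w)$ gives $\varepsilon\iota_{n-1}$ applied to the slice of $w$ by $\zeta\mapsto\zeta(b)$. These evaluations separate $\hat A$. By Lemma 3.1 and induction, $\varepsilon\iota_n$ is injective.

Moreover $\varepsilon\iota_2(w)(a,b)=w(a,b)$. So a transposed comultiplication is unique.

**Step 4. The canonical maps.** For $\omega\in I\cup\hat A$ and $\eta\in\hat A$, put
$$\hat T\big((d\rightharpoonup\omega)\otimes[c,\psi]\big)=(c_-d\rightharpoonup\omega)\otimes[c_+,\psi],\tag{17}$$
$$\hat T'\big([c,\psi]\otimes(d\bullet\eta)\big)=[c_1,\psi]\otimes((c_2d)\bullet\eta).\tag{18}$$
The right sides are well-defined elements of $\hat A\diamond\hat A$, by (8), (15) and condition 1.

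Formula (17) satisfies the first equation in (5), by (12). Formula (18) satisfies the second, by (13) and (9) applied to $d\bullet\eta$. By Step 3 and condition 1, both maps are therefore well defined on all of $\hat A\otimes\hat A$.

We claim that (5) holds at the level of operators:
$$\iota_2\hat T(\xi\otimes\zeta)(a,b)=\lambda_\xi(a\lambda_\zeta b),\qquad\iota_2\hat T'(\zeta\otimes\xi)(a,b)=\lambda_\xi(\lambda_\zeta(a)b).\tag{19}$$
Each side is a sum of maps $P(a,b)=L(L'(a)L''(b))$, where $L,L',L''\in\lambda(\hat A)\cup\{\mathrm{id}\}$. Write $T(b\otimes e)=\sum b_i\otimes e_i$ and $T(a\otimes e_i)=\sum a_{ij}\otimes e_{ij}$. By (11) and multiplicativity of $\Delta$,
$$T(P(a,b)\otimes e)=\sum P(a_{ij},b_i)\otimes e_{ij}.$$
Hence $P(a,b)e=\sum s(\varepsilon P(a_{ij},b_i))e_{ij}$. A sum of such maps is thus determined by its composite with $\varepsilon$, so (5) implies (19).

**Step 5. Axiom (Q2).** Define $\hat\Delta(\xi)$ by
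$$\iota_2(\hat\Delta(\xi)w)=\lambda_\xi\circ\iota_2(w).$$
Under $\iota_2$, right multiplication by $\zeta\otimes\eta$ is precomposition with $\lambda_\zeta\otimes\lambda_\eta$. So (19) shows that $\hat\Delta(\xi)$ exists and has canonical maps $\hat T,\hat T'$.

It is multiplicative by definition. It is compatible with $\hat s$ and $\hat t$, because left multiplication by $\hat s(r)\otimes\hat t(r')$ corresponds to $P\mapsto s(r)P(\cdot,\cdot)s(r')$. It is coassociative, because $\iota_3$ sends both versions of $\xi_1\zeta\otimes\xi_2\otimes\xi_3\eta$ to
$$(a,b,c)\mapsto\lambda_\xi\big(\lambda_\zeta(a)\,b\,\lambda_\eta(c)\big).$$

**Step 6. Axiom (Q3).** We use Step 1 and (15). The balancing of $[d,\psi']\otimes[c,\psi]$ in $\hat A\otimes_{\hat t}\hat A$ is that of $c\otimes d$ in $A\diamond A$. The balancing of $[q,\psi']\otimes[p,\psi]$ in $\hat A\diamond\hat A$ is that of $p\otimes q$ in $A\otimes_tA$. Since $T$ commutes with right multiplication by $s(R)$ on each leg, it induces an inverse of (17).

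The map $\hat T'$ is onto by (18), surjectivity of $T$ and condition 1. Suppose that $\hat T'(\sum\zeta_i\otimes\xi_i)=0$. Then $\sum\xi_i(s(\zeta_ia_1)a_2b)=0$ for all $a,b$. Since $T$ is onto, $\sum\xi_i\hat s(\zeta_ip)=0$ for all $p\in A$. Lemma 3.1(b) gives $\sum\zeta_i\otimes\xi_i=0$ in $\hat A\otimes^{\hat s}\hat A$.

**Step 7. Axiom (Q4).** The map $\hat\varepsilon$ is onto by fullness and is a bimodule map by (15). Since $\hat\varepsilon(b\rightharpoonup\xi)=\xi(b)$ and the two actions commute, (14) gives
$$\hat\varepsilon(c\bullet\eta)=\langle c,\eta\rangle,\qquad\langle cd,\eta\rangle=\langle c,d\bullet\eta\rangle,\qquad\rho_{d\bullet\eta}(c)=t(\langle c_2d,\eta\rangle)c_1.\tag{20}$$
Applying $\hat\varepsilon$ to the first leg of (17) and to the second leg of (18) gives, respectively,
$$[c_+t(\omega(c_-d)),\psi]=(d\rightharpoonup\omega)[c,\psi],\qquad[t(\langle c_2d,\eta\rangle)c_1,\psi]=(d\bullet\eta)[c,\psi].$$
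These are the counit laws.

Finally, invariance gives $t(\psi c_+)c_-d=s(\psi c)d$. So for $\xi=[d,\psi']$,
$$\hat\varepsilon(\xi[c,\psi])=\psi'(c_-d)\psi(c_+)=\psi'(s(\psi c)d).$$
By (15), this equals both $\hat\varepsilon(\xi\hat s(\psi c))$ and $\hat\varepsilon(\xi\hat t(\psi c))$. This proves condition 2.

## 5. Theorem A: biduality

**Dual integrals.** Each $\hat\psi_f$ lies in $\hat A^*$. By (17), (16) and (7),
$$\begin{aligned}(\hat\psi_f\odot\mathrm{id})\hat T\big((d\rightharpoonup\xi)\otimes[c,\psi]\big)&=[c_+t(\varepsilon(c_-dK_f\xi)),\psi]\\&=[t(\varepsilon(dK_f\xi))c,\psi]=\hat t\big(\hat\psi_f(d\rightharpoonup\xi)\big)[c,\psi].\end{aligned}$$
So $\hat\psi_f$ is an integral.

We have $\hat\psi_f[c,\psi]=c\triangleright(\psi f)$. By (15), this gives $r\hat\psi_fr'=\hat\psi_{rfr'}$. Also, $\hat\psi_f=0$ forces $If=0$ and hence $f=0$. Thus $\hat I=\{\hat\psi_f\}\cong I'$ is invertible, with inverse $I$.

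By (16), $\hat I$ is full and
$$\xi\rightharpoonup\hat\psi_f=\theta(K_f\xi).\tag{21}$$
The $K_f$ separate $\hat A$ by Step 1, and the pairing is non-degenerate. Hence $\hat I$ is faithful, and $\theta$ is a bijection from $A$ onto $\hat A\rightharpoonup\hat I$.

**Products.** Let $\hat\lambda$ denote the operators (3) for $\hat A$. Put $a=K_f[c,\psi]$. Slicing (18) by $\hat\psi_f$ and using (6) and (8) gives
$$\hat\lambda_{\theta(a)}(d\bullet\eta)=\big(s(c_1\triangleright\psi f)c_2d\big)\bullet\eta=(ad)\bullet\eta.$$
So $\hat\lambda_{\theta(a)}(\xi)=a\bullet\xi$ for all $a$ and $\xi$. By (20), $\theta(c)\theta(d)=\theta(cd)$.

By (8) and (14),
$$\langle s(r)c,\xi\rangle=r\langle c,\xi\rangle,\qquad\langle t(r)c,\xi\rangle=\langle c,\xi\hat t(r)\rangle.$$
Thus $\theta$ respects the source and target maps.

**Comultiplications.** The last equation gives $(\theta p\otimes\theta q)(\xi,\zeta)=\langle t(\langle q,\zeta\rangle)p,\xi\rangle$. Using $\langle c,\xi\zeta\rangle=\langle\rho_\zeta c,\xi\rangle$, (14) and (20), we obtain
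$$\theta(c)\big(\xi\,\hat\lambda_{\theta d}(\zeta)\big)=(\theta c_1\otimes\theta(c_2d))(\xi,\zeta),$$
$$\theta(c)\big(\hat\lambda_{\theta d}(\xi)\,\zeta\big)=(\theta(c_1d)\otimes\theta c_2)(\xi,\zeta).$$
So the structure transported from $A$ by $\theta$ satisfies (5) for $(\hat A,\hat I)$. This is condition 2. Hence $\hat I$ is a Haar module, and by uniqueness $\theta$ is an isomorphism onto the bidual.

**Integrals.** Let $\xi=[c,\psi']$. The bidual integral indexed by $\psi\in I$ sends $\theta(K_f\xi)$ to
$$\hat\varepsilon(\xi\hat s(f\psi))=(\psi'(f\psi))(c)=((\psi'f)\psi)(c)=\psi(K_f\xi).$$
So it corresponds to $\psi$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Put $F(c)=c\rightharpoonup\psi$ and $G(c)=c\bullet\psi$, and apply Section 3 to the set $\{\psi\}$. The map $F$ is injective by faithfulness, and $G$ is injective because $\theta$ is. So $J=F^{-1}G$ is a bijection of $A$.

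Since the two actions commute, $J(ab)=J(b)J(a)$. Extend $J$ to $M(A)$. Equation (8) gives
$$J(s(r))=t(r),\qquad\psi(s(r)a)=\psi(a\,J(t(r))).\tag{22}$$

**Step 1. The antipode identity.** Compute $\lambda_{F(Jc)}(b)e=\lambda_{G(c)}(b)e$ by (12) on the left and by (14) on the right:
$$t(\psi(b(Jc)_+))\,(Jc)_-e=t(\psi(bJ(c_2)))\,c_1e.$$
The maps $\psi(b\,\cdot\,)$ separate $A$. By Lemma 3.1(b),
$$T^{-1}(J(c)\otimes e)=J(c_2)\otimes c_1e\quad\text{in }A\otimes_tA.\tag{23}$$
Note that $p\otimes q\mapsto J(q)\otimes p$ is a bijection $A\diamond A\to A\otimes_tA$, by (22).

**Step 2. $J(t(R))=s(R)$.** Write $B=t(R)$ and $C=s(R)$.

Let $m=J(t(r))$. It commutes with $B=J(C)$. Replacing $c$ by $ct(r)$ in (23) gives $T(ma\otimes b)=ma_1\otimes a_2b$. Therefore $mab=s(m\triangleright\varepsilon a_1)a_2b$. Now replace $a$ by $s(x)a$ and use $m\triangleright(xy)=(m\triangleright x)y$. This gives
$$m\,s(x)=s(m\triangleright x).$$
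Since $J(B)A=J(AB)=A$, we have $J(B)\triangleright R=R$. Hence $J(B)C=C$.

Let $n=J^{-1}(s(r))$. It commutes with $C$. Replacing $c$ by $nc$ in (23) gives $T'(e\otimes nc)=c_1e\otimes nc_2$. Therefore $nce=t(n\triangleright\varepsilon c_2)c_1e$. Now replace $c$ by $t(x)c$ and use $n\triangleright(yx)=y(n\triangleright x)$. This gives
$$n\,t(x)=t(n\triangleright x).$$
As before, $J^{-1}(C)B=B$. Applying $J$ yields $J(B)C=J(B)$. So $J(B)=C$.

Thus $Jt=s\sigma$ for an automorphism $\sigma$ of $R$, and $\psi r=\sigma(r)\psi$ by (22). So $I=R\psi$ is the bimodule $R$ with right action twisted by $\sigma$. It has an inverse $\{f_x:x\in R\}$, with
$$rf_xr'=f_{\sigma(r)xr'},\qquad(y\psi)f_x=yx,\qquad f_x(y\psi)=\sigma^{-1}(xy).$$
It is faithful and full, and $A\bullet\hat A=A^2\bullet\psi=\hat A$. Hence it is a Haar module.

**Step 3. $J$ reverses convolution.** Put $b*c=F^{-1}(F(b)F(c))$. By (14),
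$$b*c=\rho_{F(b)}(c)=\lambda_{G(c)}(b).$$
Thus $\rho(\hat A)$ consists of the left convolutions and $\lambda(\hat A)$ of the right convolutions. These two algebras commute.

Associativity gives $G(b*c)=G(c)G(b)$, that is, $J(b*c)=J(c)*J(b)$. Hence conjugation by $J$ interchanges $\lambda(\hat A)$ and $\rho(\hat A)$.

**Step 4. The right comultiplication.** Take $\tau=J|_B$. Then $\Xi(p\otimes q)=J(q)\otimes J(p)$ is a bijection $A\diamond A\to A\diamond'A$. Define $\Delta'$ by
$$\Xi(w)\Delta'(Ja)=\Xi(\Delta(a)w).$$
By transport of structure, $\Delta'$ satisfies the mirror images of (Q2)–(Q4). It remains to prove (1).

In the first equation, slice the first leg by $\xi\odot\mathrm{id}$ and the last leg by the $\Xi$-transport of $\zeta\odot\mathrm{id}$, where $\xi,\zeta\in\hat A$. The sliced equation says that
$$\lambda_{a\rightharpoonup\xi}\quad\text{commutes with}\quad J\lambda_{J^{-1}(c)\rightharpoonup\zeta}J^{-1}.$$

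In the second, slice the last leg by $p\otimes q\mapsto t(\langle q,\zeta\rangle)p$ and the first leg by the $\Xi$-transport of the same slice for $\xi$. By (20), the sliced equation says that
$$\rho_{c\bullet\zeta}\quad\text{commutes with}\quad J\rho_{J^{-1}(a)\bullet\xi}J^{-1}.$$

Both statements hold by Step 3. These slices separate points by Lemma 3.1, so (1) holds and $A$ admits an antipode $S$.

Multiplying the legs of (23) and using (7) gives $J(c_2)c_1e=s(\varepsilon Jc)e$. With $b=Jc$, this says $ab^1J^{-1}(b^2)=a\,s(\varepsilon b)$. The elements $ab^1\otimes b^2$ span $A\diamond'A$, so comparison with (2) gives $S=J^{-1}=S_\psi$.

**Step 5. The dual.** The map $F^{-1}$ satisfies the first two identities in (16). So the calculation in Section 5 shows that $\hat\psi=\varepsilon F^{-1}$ is an integral, with $F(c)\rightharpoonup\hat\psi=\theta(c)$. It is surjective and faithful, and $\hat\psi_{f_x}=\hat\psi x$.

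Since $\theta$ is multiplicative, the action $\hat\rho$ for $(\hat A,\hat\psi)$ is $\hat\rho_{\theta(b)}(\xi)=b\rightharpoonup\xi$. The first formula of (14), applied to $\hat A$, gives
$$(\xi\bullet\hat\psi)(F(b))=\hat\varepsilon(b\rightharpoonup\xi)=\xi(b).$$
Taking $\xi=G(c)$, we get
$$G(c)\bullet\hat\psi=\theta(c)=F(c)\rightharpoonup\hat\psi.$$
So $\hat\psi$ is modular. Steps 1–4 apply to it and give $\hat I=R\hat\psi$ and $S_{\hat\psi}F(c)=G(c)$.

The bidual integral sends $\theta(c)$ to $\hat\varepsilon(F(c))=\psi(c)$. The right comultiplication and antipode were built from the integral and the left structure, so $\theta$ preserves them too. ∎

## 7. Proof of Theorem C

We need two facts about a quantum groupoid that admits an antipode.

**(a)** *If $N$ is an ideal of $R$ with $As(N)=A$ or $At(N)=A$, then $N=R$.*

Apply $S^{-1}$ or $S$, respectively, and then $\varepsilon$. This gives $RN=R$ or $NR=R$.

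**(b)** *Let $m:A\to A$ be left $A$-linear and colinear, the latter meaning $T(m(c)\otimes b)=m(c_1)\otimes c_2b$. Then for each $r\in R$ there is $r'\in R$ with $m(as(r))=as(r')$ for all $a$.*

By (2), $S^{-1}(c_2b)c_1=S^{-1}(b)\pi(c)$, where $\pi=S^{-1}t\varepsilon S$ maps $A$ onto $s(R)$. The claim follows from
$$m(S^{-1}(b)\pi(c))=S^{-1}(c_2b)m(c_1)=S^{-1}(b)\pi(m(c)).$$

Now put $F_\psi(c)=[c,\psi]$. For $f\in I'$, define $K_f:\hat A\to A$ by $\theta(K_f\xi)=\xi\rightharpoonup f$. Then
$$K_f(\zeta\xi)=\rho_\zeta K_f\xi,\qquad\textstyle\sum_fK_f\hat A=A.$$
Since $\hat A$ is idempotent, $\varepsilon K_f=f$ and $\rho_{\hat A}(A)=A$. As $\rho_{\hat A}(A)\subseteq At(I(A))$, fact (a) shows that $I$ is full.

Formula (17) still holds, since it follows from (5), (12) and the injectivity proved in Step 3 of Section 4.

**Fact (b) applies to $m=K_fF_\psi$.** This map commutes with $\rho(\hat A)$. By (15) and $\rho_{\hat A}(A)=A$, it also commutes with left and right multiplication by $t(R)$. Slicing the second leg by elements of $\hat A$ then shows that $m\otimes\mathrm{id}$ commutes with $T^{-1}$. So $m$ is colinear.

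Put $g=\varepsilon m=fF_\psi$. Since $f$ is an integral, (15) gives $g(s(r)d)=rg(d)$, and (17) gives
$$c_+t(g(c_-d))=t(g(d))c.$$
Substitute $c\otimes d=a_1\otimes a_2b$ and apply $\varepsilon$ to get $a\triangleright g(b)=g(ab)$. Colinearity and (6) now yield
$$m(ac)e=s(g(a_1c_1))a_2c_2e=a\,s(g(c_1))c_2e=a\,m(c)e.$$

**Fact (b), for $\hat A$, applies to $F_\psi K_f$.** This map is left $\hat A$-linear. By the previous paragraph, $K_f(a\rightharpoonup\xi)=aK_f\xi$. So $F_\psi K_f$ commutes with $\rightharpoonup$, and it is colinear by (17).

**The pairings.** The definitions give
$$F_{r\psi r'}(c)=F_\psi(cs(r))\hat s(r'),\qquad K_{rfr'}(\xi)=K_f(\xi\hat s(r))s(r').$$
Since $I=RI$ and $I'=RI'$, fact (b) provides unique elements $\psi f$ and $f\psi$ of $R$ with
$$K_fF_\psi(c)=c\,s(\psi f),\qquad F_\psi K_f(\xi)=\xi\,\hat s(f\psi).$$
The preceding formulas show that these pairings are balanced bimodule maps. Computing $F_{\psi'}K_fF_\psi$ and $K_{f'}F_\psi K_f$ in two ways gives associativity. The ranges of the $F_\psi$ span $\hat A$ and those of the $K_f$ span $A$, so (a) shows that both pairings are onto.

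It follows that $I=II'I=IR$, and likewise $I'=I'R$. For finitely many $\psi\in I$, choose a right local unit $\sum f_i\psi_i$. Then $\psi=\sum(\psi f_i)\psi_i$, so $I$ is a locally projective left module. The other three cases are the same.

Thus $I$ is invertible, and it satisfies condition 2 of Theorem A by hypothesis. ∎

## 8. The measured and Frobenius cases

In our notation, a base weight gives a faithful functional $\mu$ on $R$ with $\mu\varepsilon=\mu\varepsilon S$. Evaluating at $at(r)$ gives
$$\mu(a\triangleright r)=\mu(r\,\varepsilon(Sa)).\tag{24}$$

**Proposition 8.1.** *The partial right integral $\psi$ of a locally projective measured regular multiplier Hopf algebroid is modular. The map $\xi\mapsto\mu\xi$ identifies $\hat A$ with the opposite of the right multiplier bialgebroid of Timmermann's dual. In particular, that bialgebroid does not depend on the base weight, up to isomorphism.*

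*Proof.* By [T1, §§3.3–3.4], $\psi$ is surjective, and the faithful functional $\bar\psi=\mu\psi$ satisfies
$$\{\bar\psi(a\,\cdot\,):a\in A\}=\{\bar\psi(\,\cdot\,a):a\in A\}.$$
The counit is onto, because $\psi(ab)=\psi(a_1b)\varepsilon(a_2)\in\varepsilon(A)$. So $A$ is a quantum groupoid, and $\psi$ is faithful.

For $\omega\in A^*$ we claim that
$$\mu((c\bullet\omega)(b))=\mu(\omega(S(c)b)).$$
Both sides are linear in $c\otimes b\in A\diamond A$. On $T(a\otimes d)$ they equal $\mu(a\triangleright\omega d)$ and $\mu(\omega(d)\varepsilon(Sa))$, by (2). These agree by (24).

Hence $\mu\circ(A\bullet\psi)=\mu\circ(A\rightharpoonup\psi)$. Composition with $\mu$ is injective on $A^*$, so $\psi$ is modular.

Timmermann's product is $\upsilon\omega=\omega\circ\lambda(\upsilon)$, the opposite of ours. His right comultiplication is determined by the transpose of $T$ [T1, §4.2]. That is the second equation of (5) composed with $\mu$. ∎

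**Proposition 8.2.** *A unital Hopf algebroid with bijective antipode and a non-degenerate integral in the sense of [BS] has a modular integral, and $\hat A=A^*$.*

*Proof.* By [BS, §5], the four modules are finitely generated projective. Also there is a right integral $\Upsilon\in A$ such that $\xi\mapsto\lambda_\xi(\Upsilon)$ is a bijection $A^*\to A$. It satisfies $\Upsilon_1a\otimes\Upsilon_2=\Upsilon_1\otimes\Upsilon_2S(a)$ [B, Scholium 2.8].

Choose $\psi$ with $\lambda_\psi(\Upsilon)=1$. For $\xi\in A^*$, both $\xi\circ\lambda_\psi$ and $\xi(1)\psi(\cdot)$ are sent to $s(\xi(1))$ by this bijection. Thus $\xi(\lambda_\psi a)=\xi(t(\psi a))$ for all $\xi$, and $\psi$ is an integral.

Define $F$ and $G$ as in Section 6. Since $\lambda_{F(a)}(\Upsilon)=S(a)$, the map $F:A\to A^*$ is bijective. In particular $\psi$ is faithful.

Let $\ell=F^{-1}(\varepsilon)$. Then $\psi(\ell)=1$, so $\psi$ is onto. By (14), $F(\lambda_{G(\ell)}b)=F(b)\varepsilon=F(b)$, so $\lambda_{G(\ell)}=\mathrm{id}$. By (14) and (8), every $\xi\in A^*$ satisfies
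$$\xi(b)=\xi(\lambda_{G(\ell)}b)=\xi(\ell_1)\,G(\ell_2)(b)=G(\lambda_\xi\ell)(b).$$
So $G$ is onto $A^*$ as well. ∎

The measured dual and the Frobenius dual are therefore instances of one construction. This answers, at the level of bialgebroids, the question about their relation raised in [T1, T3].

## 9. Examples

**9.1. A modular integral with no base weight.** Let $R=\mathbb C[x]$ and $A=R\rtimes\mathbb Z$, with $up(x)u^{-1}=p(x+1)$. Take $s=t$ to be the inclusion, and put
$$\Delta(pu^n)=pu^n\otimes u^n,\qquad\varepsilon(pu^n)=p,\qquad\psi\Big(\sum p_nu^n\Big)=p_0.$$
Then $\psi$ is a faithful surjective integral. For $b=\sum p_ku^k$,
$$(u^nr\rightharpoonup\psi)(b)=p_{-n}r,\qquad((ru^n)\bullet\psi)(b)=rp_n.$$
So $\psi$ is modular, and Theorem B applies.

No choice of antipode on $A$ admits a base weight. Indeed, (24) with $a=u^{\pm1}$ would give $\alpha_\pm\in R$ such that
$$\mu(p(x\pm1))=\mu(p\,\alpha_\pm)\quad\text{for all }p.\tag{25}$$
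Combining the two equations and using faithfulness gives $\alpha_-(x-1)\alpha_+(x)=1$. So $\alpha_+$ is a constant. But $p\mapsto p(x+1)-\alpha p(x)$ maps $\mathbb C[x]$ onto itself for every constant $\alpha$. Hence $\mu=0$, a contradiction.

This $A$ has infinite rank over a non-separable base. It therefore lies outside all three theories listed in Section 1.

**9.2. Condition 1 of Theorem A can fail.** With the same $R$, let $A=(R\otimes R)\rtimes\mathbb Z$ for the diagonal shift. Let $s,t$ be the two inclusions of $R$, and let $\Delta(u)=u\otimes u$. This is a two-sided crossed product as in [T1, §5.2], so it is a Hopf algebroid with bijective antipode. Put
$$\nu(p)=\int_0^1p(x)\,dx,\qquad\psi(s(p)t(q)u^n)=\delta_{n,0}\,\nu(p)q.$$
Then $I=R\psi\cong R$ is a faithful, full, invertible bimodule of integrals.

For $\xi\in\hat A$, each map $p\mapsto\xi(s(p)u^n)$ is a finite sum of maps $p\mapsto\nu(pp')q'$. However,
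$$(u^{\pm1}\bullet\psi)(s(p)u^{\pm1})=\nu(p(x\mp1)).$$
So condition 1 would make the faithful functional $\nu$ satisfy (25), which is impossible. Thus a faithful surjective integral does not suffice for duality, even when an antipode exists.

**9.3. Commutative algebras.** If $A$ is commutative, condition 1 is automatic. Put $j(c)b=t(\varepsilon c_+)c_-b$. Then $(c\bullet\omega)(b)=\omega(j(c)b)$, so $c\bullet[d,\psi]=[j(c)d,\psi]$. The elements $j(c)d$ span $t(R)A=A$.

**9.4. A dual with no antipode.** Let $R=\mathbb C[x,y]/(y^2-x^3-x)$, the coordinate ring of an elliptic curve with one point removed. The ideal $L=(x,y)$ is invertible and not principal. The functional $\nu(p)=\int_0^1p(x,\sqrt{x^3+x})\,dx$ is faithful, since $\nu(p\bar p)>0$ for $p\ne0$.

Let $A=R\otimes R$ be the function algebra of the pair groupoid, with $\Delta(s(p)t(q))=s(p)\otimes t(q)$. The integrals
$$\psi_l(s(p)t(q))=\nu(lp)q\qquad(l\in L)$$
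form a faithful full bimodule isomorphic to $L$. By 9.3 it is a Haar module.

The dual is the algebra $R\otimes L$ of finite-rank operators on $R$ spanned by the maps $p\mapsto q\,\nu(lp)$. Both $\hat s$ and $\hat t$ are given by multiplication operators. Its minimal left ideals are the $R\otimes l$, and its minimal right ideals are the $q\otimes L$.

An antipode would map a minimal left ideal onto a minimal right ideal, with $S(\hat t(r)\xi)=S(\xi)\hat s(r)$. This would give $R\cong L$ as $R$-modules, which is false. So Theorem A produces dual pairs that lie outside the class of regular multiplier Hopf algebroids altogether.
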